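\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Kb}{\Bbbk}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\thh}{\mathbf{h}}
\newcommand{\tk}{\mathbf{k}}
\newcommand{\tp}{\mathbf{p}}
\newcommand{\tj}{\mathbf{j}}
\newcommand{\wE}{\mathbf{E}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\apode}{\mathrm{s}}
\newcommand{\id}{\mathrm{id}}
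\newcommand{\IC}{\mathrm{IC}}
\newcommand{\IH}{\mathit{IH}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title{On the dimension sequence of a $q$-Hopf monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16T30, 18M80; Secondary 05A16, 14H10, 52C35}
\keywords{Species; Hopf monoid; cumulant; Varchenko matrix; Nichols algebra;
intersection cohomology.}

\begin{abstract}
We characterize the dimension sequences of connected $q$-Hopf monoids in species,
for every scalar $q$ and over every field. They are the sequences whose
$q$-cumulants, defined through ranks of Varchenko matrices, are nonnegative
integers. A sequence occurs for some $q$ if and only if its classical cumulants are
nonnegative integers. This settles a problem raised by Aguiar and Mahajan.

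The difficult case is that of a root of unity, where the basic unknown is the rank of
Zagier's $n!\times n!$ matrix. We prove that this rank is at least $n!/3.26^n$
whenever $q\neq\pm1$. It follows that a connected $q$-Hopf monoid grows factorially
unless its braiding is a symmetry. In characteristic zero, when $q^2$ has prime power
order, we prove a parity theorem for the homology of the corresponding Nichols monoid.
It gives the signs of the coefficients of the reciprocal generating function, and the
asymptotics of the growth constant of the rank as the order increases.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A connected Hopf monoid in species records a family of combinatorial structures,
together with rules for merging them and for taking them apart. Its axioms restrict
the number of structures of each size. Aguiar and Lauve~\cite{AL13} found several
inequalities of this kind. Aguiar and Mahajan~\cite{AM14} proved that the Hadamard
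product of a connected $q$-Hopf monoid with the monoid of linear orders is free, and
inferred that the Boolean transform of the dimension sequence is nonnegative. They
asked whether this condition is sufficient, and found that it is not. The problem
which remains, that of describing the sequences that do occur, is the subject of this
paper. The necessary definitions are collected in Section~\ref{s:hopf}.

Section~\ref{s:real} solves the problem. We attach to each sequence its
\emph{$q$-cumulants}, and show that it is the dimension sequence of a connected
$q$-Hopf monoid precisely when these are nonnegative integers
(Theorem~\ref{t:real}). If $q$ is left free, as it is in~\cite{AM14}, the condition
is that the classical cumulants be nonnegative integers (Theorem~\ref{t:some}).
For $q=0$, for $q=\pm1$, and for $q$ not a root of unity, Theorem~\ref{t:real} can be
extracted from known structure theorems~\cite{LR06,AM10,AL15,AM20}. The new case is that of
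the other roots of unity. Over a finite field these are all the remaining scalars.

The $q$-cumulants are defined by means of ranks of explicit matrices. The basic one
is the rank $r_n$ of Zagier's matrix
$\bigl(q^{\inv(\sigma^{-1}\tau)}\bigr)_{\sigma,\tau\in \mathrm S_n}$, whose
determinant was computed in~\cite{Zag92,Var93}. The problem of describing its kernel
at roots of unity goes back to Varchenko. Hanlon and Stanley~\cite{HS98} treated
$q=e^{2\pi i/n(n-1)}$, and Denham~\cite{Den00} connected the problem with the Milnor
fibre of the braid arrangement. We know of no earlier result on the growth of $r_n$
at a fixed root of unity $q\ne\pm1$. In Section~\ref{s:growth} we prove that
\[
r_n\geq n!/3.26^{\,n}\qquad\text{for all $q\neq\pm1$, over any field}
\]
(Theorem~\ref{t:rank}), whereas $r_n=1$ for $q=\pm1$. The proof extracts from the
generating function of $r_n$ a meromorphic function that omits three or more values.
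We deduce a gap in the possible growth of a $q$-Hopf monoid (Theorem~\ref{t:gap}),
and a description free of ranks for all dimension sequences that lie below the gap
(Corollary~\ref{c:gap}).

Section~\ref{s:parity} goes further in characteristic zero, when the order of $q^2$ is
a prime power. Let $M$ be this order if it is odd, and twice this order if it is even.
We prove that the homology of the $q$-Hopf monoid with dimensions $r_n$ is even in
degrees $n\equiv0$, odd in degrees $n\equiv1$, and zero in all other degrees modulo $M$
(Theorem~\ref{t:parity}). The same holds for an infinite family of Nichols algebras of
indefinite type; in particular, their defining relations lie in degrees divisible
by $M$. From this we obtain $r_n$ exactly for $n<2M$, and the estimate
\[
\lim_{n\to\infty}\Bigl(\frac{n!}{r_n}\Bigr)^{1/n}
 =1+\frac{\pi^2}{6M^2}+o(M^{-2})\qquad(M\to\infty)
\]
(Theorem~\ref{t:sharp}). We do not obtain a closed formula for all $r_n$.

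Appendix~\ref{s:moduli} contains the geometric input to the parity theorem. It is a
vanishing result for certain local systems on moduli spaces of rational curves.

\section{Species and $q$-Hopf monoids}\label{s:hopf}

We fix notation and recall a few constructions. Details may be found
in~\cite[Part~II]{AM10} and~\cite{AM13}. Throughout, $\Kb$ is a field, $q\in\Kb$, and
$0^0=1$. All species are finite-dimensional, and $\tp[n]$ is the value of $\tp$ on
$[n]=\{1,\dots,n\}$.

\subsection{Connected $q$-Hopf monoids}

A \emph{connected $q$-Hopf monoid} is a species $\thh$ with $\thh[\emptyset]=\Kb$,
equipped with a unital associative product and a counital coassociative coproduct
\[
\thh[S]\otimes\thh[T]\to\thh[I],\quad x\otimes y\mapsto xy,
\qquad\qquad
\Delta_{S,T}:\thh[I]\to\thh[S]\otimes\thh[T],
\]
where $I=S\sqcup T$. They are related as follows. Given a second decomposition
$I=S'\sqcup T'$, put $A=S\cap S'$, $B=S\cap T'$, $C=T\cap S'$, $D=T\cap T'$. Then
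\begin{equation}\label{e:compat}
\Delta_{S',T'}(xy)=q^{\abs B\abs C}\sum x_Ay_C\otimes x_By_D,
\end{equation}
where $\Delta_{A,B}(x)=\sum x_A\otimes x_B$ and $\Delta_{C,D}(y)=\sum y_C\otimes y_D$.
An antipode $\apode$ exists automatically. For $q\neq0$ it satisfies
$\apode(xy)=q^{\abs S\abs T}\apode(y)\apode(x)$. The \emph{dimension sequence} of
$\thh$ is $a_n=\dim\thh[n]$.

Let $\tj$ be the ideal of $\thh$ formed by the components on nonempty sets. The
\emph{indecomposable part} is $\Qc(\thh)=\tj/\tj^2$. The \emph{primitive part}
$\Pc(\thh)\subseteq\tj$ consists of the elements killed by every $\Delta_{S,T}$ with
$S,T\neq\emptyset$. The antipode acts on it by $-1$.

\subsection{The free monoid}

A \emph{composition} $F=(I_1,\dots,I_k)$ of $I$ is an ordering of the blocks of a
partition of $I$. We write $F\cdot G$ for concatenation and
$\tp(F)=\tp[I_1]\otimes\dots\otimes\tp[I_k]$. If $F$ and $G$ have the same blocks, let
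\[
\dist(F,G)=\sum\abs B\abs{B'},
\]
the sum being over the pairs $\{B,B'\}$ of blocks that they list in opposite orders.

Suppose $x_i\in\Pc(\thh)[I_i]$, and let $x_F=x_1\cdots x_k$. By~\eqref{e:compat},
\begin{equation}\label{e:prim}
\Delta_{S,T}(x_F)=q^{\dist(F,\,F|_S\cdot F|_T)}\,x_{F|_S}\otimes x_{F|_T}
\end{equation}
if $S$ is a union of blocks of $F$, and $\Delta_{S,T}(x_F)=0$ if it is not.

When $\tp[\emptyset]=0$, the free monoid $\Tc_q(\tp)$ has components
$\bigoplus_F\tp(F)$, with $F$ running over the compositions of $I$. It is a connected
$q$-Hopf monoid in which $\tp$ is primitive.

\subsection{Duals and associated graded monoids}

Let $\thh^*[I]=\thh[I]^*$ and $\gr\thh=\bigoplus_{k\ge0}\tj^k/\tj^{k+1}$.

\begin{lemma}\label{l:gr}
Both $\thh^*$ and $\gr\thh$ are connected $q$-Hopf monoids with the same dimension
sequence as $\thh$, and their antipodes are induced by that of $\thh$. Moreover,
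$\Qc(\thh^*)=\Pc(\thh)^*$, $\Qc(\gr\thh)=\Qc(\thh)$, and the map
$\Pc(\gr\thh)\to\Qc(\gr\thh)$ is surjective.
\end{lemma}

\begin{proof}
Transposition exchanges product and coproduct and preserves~\eqref{e:compat}. The
sum of the images of the transposes of the $\Delta_{S,T}$, for $S,T\ne\emptyset$, is
the annihilator of $\Pc(\thh)$. This proves the claims on $\thh^*$.

By~\eqref{e:compat}, $\Delta_{S,T}$ sends $\tj^k[I]$ into
$\sum_i\tj^i[S]\otimes\tj^{k-i}[T]$. The antipode is a linear combination of
composites of coproducts and products, so it too preserves the filtration. Thus the
whole structure passes to $\gr\thh$. This monoid is generated by $\tj/\tj^2$. The
latter is primitive, because $\Delta_{S,T}$ takes values in $\tj[S]\otimes\tj[T]$ for
$S,T\neq\emptyset$.
\end{proof}

\section{The realization problem}\label{s:real}

We introduce the $q$-cumulants of a sequence and show that they decide whether it is
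the dimension sequence of a connected $q$-Hopf monoid (Theorem~\ref{t:real}). We then
let $q$ vary (Theorem~\ref{t:some}).

\subsection{The $q$-cumulants}\label{ss:cumulants}

Let $X$ be a partition of a finite set. The \emph{Varchenko matrix} $V_q(X)$ has rows
and columns indexed by the orderings $F,G$ of the blocks of $X$, and entries
$q^{\dist(F,G)}$. Let $r_q(X)$ be its rank over $\Kb$. It is at least $1$, and it
depends only on the sizes of the blocks.

Given integers $a_0=1,a_1,a_2,\dots$, define their \emph{$q$-cumulants}
$c_1,c_2,\dots$ by
\begin{equation}\label{e:cumulants}
a_n=\sum_{X\vdash[n]}r_q(X)\prod_{B\in X}c_{\abs B}.
\end{equation}
The partition with one block contributes $c_n$. Hence $c_n-a_n$ is a polynomial in
$a_1,\dots,a_{n-1}$ with integer coefficients, and conversely.

If $q=\pm1$, then $q^{\dist(F,G)}=q^{\dist(F,F_0)}q^{\dist(F_0,G)}$ for any fixed
ordering $F_0$, so $r_q(X)=1$. The $q$-cumulants are then the \emph{classical
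cumulants} $\kappa_n$. If $q=0$, then $r_q(X)=\abs X!$, and we denote the
$q$-cumulants by $b_n$. In terms of generating functions,
\begin{equation}\label{e:kb}
\sum_{n\ge0}a_n\frac{x^n}{n!}=\exp\Bigl(\sum_{n\ge1}\kappa_n\frac{x^n}{n!}\Bigr)
=\Bigl(1-\sum_{n\ge1}b_n\frac{x^n}{n!}\Bigr)^{-1}.
\end{equation}
Varchenko~\cite{Var93} proved that $\det V_q(X)$ is a product of factors $1-q^{2e}$,
with $e$ a positive integer. Thus $r_q(X)=\abs X!$ and $c_n=b_n$ whenever $q$ is not
a root of unity.

\subsection{Nichols monoids}\label{ss:nichols}

The following construction is the version for species of the Nichols
algebra~\cite{AS02}; compare with the norm maps of~\cite{AM10}.

\begin{proposition}\label{p:nichols}
Every sequence of nonnegative integers $c_1,c_2,\dots$ is the sequence of
$q$-cumulants of a connected $q$-Hopf monoid.
\end{proposition}

\begin{proof}
Let $\tp[I]=\Kb^{c_{\abs I}}$ for $I\ne\emptyset$, with its standard bilinear form and
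with bijections acting as the identity. Define a symmetric form on $\Tc_q(\tp)[I]$ by
\[
\langle x_F,y_G\rangle=q^{\dist(F,G)}\prod_B\langle x_B,y_B\rangle
\]
if $F$ and $G$ have the same blocks $B$, and by zero otherwise. If $F_1$ and $F_2$ are
compositions of $S$ and $T$, and $G$ has the same blocks as $F_1\cdot F_2$, then
\[
\dist(F_1\cdot F_2,G)=\dist(G,G|_S\cdot G|_T)+\dist(F_1,G|_S)+\dist(F_2,G|_T).
\]
With~\eqref{e:prim}, this gives
$\langle xy,z\rangle=\langle x\otimes y,\Delta_{S,T}(z)\rangle$. So the radical of the
form is an ideal and a coideal, and the quotient by it is a connected $q$-Hopf monoid.
The Gram matrix is block diagonal. The block of a partition $X$ is the tensor product
of $V_q(X)$ with an identity matrix of size $\prod_Bc_{\abs B}$. Hence the dimensions
of the quotient are given by~\eqref{e:cumulants}.
\end{proof}

We call this quotient a \emph{Nichols monoid}. The next lemma recognizes the
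monoids that resemble one in low degrees.

\begin{lemma}\label{l:nichols}
Let $\tk$ be a connected $q$-Hopf monoid. If $\Pc(\tk)[n]\to\Qc(\tk)[n]$ is bijective
for all $n\le m$, then the $q$-cumulants of $\tk$ satisfy $c_n=\dim\Pc(\tk)[n]$ for
all $n\leq m$.
\end{lemma}

\begin{proof}
For $\abs I\le m$, consider the maps
\[
\bigoplus_F\Pc(\tk)(F)\xrightarrow{\ \alpha\ }\tk[I]\xrightarrow{\ \beta\ }
\bigoplus_G\Qc(\tk)(G),
\]
where $F$ and $G$ run over the compositions of $I$. Here $\alpha$ is the product, and
the $G$-component of $\beta$ is the iterated coproduct $\Delta_G$ followed by
projection of each factor.

We use induction on $\abs I$. Every element is the sum of a primitive element and of
products of elements of lower degree, so $\alpha$ is surjective. If $\beta(z)=0$, then
$(\beta\otimes\beta)\Delta_{S,T}(z)=0$ by coassociativity, so $z$ is primitive by the
induction hypothesis. Its image in $\Qc(\tk)$ vanishes, so $z=0$. Therefore
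$\dim\tk[I]$ is the rank of $\beta\alpha$.

By~\eqref{e:prim}, $\Delta_G(x_F)$ vanishes unless each block of $G$ is a union of
blocks of $F$. The projection to $\Qc(\tk)$ kills products. Hence only the $G$ with
the same blocks as $F$ survive, with coefficient $q^{\dist(F,G)}$. Thus $\beta\alpha$
is the direct sum, over the partitions $X$ of $I$, of the tensor product of $V_q(X)$
with the isomorphism $\bigotimes_B\Pc(\tk)[B]\to\bigotimes_B\Qc(\tk)[B]$. Now compare
with~\eqref{e:cumulants}.
\end{proof}

\subsection{The characterization}

\begin{theorem}\label{t:real}
Let $\Kb$ be any field and $q\in\Kb$. A sequence of integers $a_0=1,a_1,a_2,\dots$ is
the dimension sequence of a connected $q$-Hopf monoid over $\Kb$ if and only if all
its $q$-cumulants are nonnegative.
\end{theorem}

\begin{proof}
One implication is Proposition~\ref{p:nichols}. For the other, let $\thh$ have
dimension sequence $a_n$, and put
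\[
\thh_0=\thh,\qquad\thh_{i+1}=(\gr\thh_i)^*.
\]
By Lemma~\ref{l:gr}, all these monoids have dimension sequence $a_n$, and
\[
\dim\Qc(\thh_{i+1})[n]=\dim\Pc(\gr\thh_i)[n]\ \geq\ \dim\Qc(\gr\thh_i)[n]
=\dim\Qc(\thh_i)[n].
\]
These numbers are at most $a_n$. So, given $m$, there is an $i$ for which equality
holds for all $n\le m$. For $\tk=\gr\thh_i$, the surjection
$\Pc(\tk)[n]\to\Qc(\tk)[n]$ is then bijective for $n\le m$. By Lemma~\ref{l:nichols},
\begin{equation}\label{e:cprim}
c_n=\dim\Pc(\tk)[n]\ge0\qquad\text{for all $n\le m$.}\qedhere
\end{equation}
\end{proof}

\begin{remark}
Passing to associated graded objects in order to reach a Nichols algebra is a familiar
device for Hopf algebras~\cite{AS02}. The closest statement to the one above is that of
Meir~\cite{Mei19}: finite-dimensional connected and coconnected Hopf algebras in a
braided fusion category are deformations of Nichols algebras.
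\end{remark}

\begin{example}
If $q^2\ne1$, then $c_1=a_1$, $c_2=a_2-2a_1^2$, and
\[
c_3=\begin{cases}
a_3-6a_1a_2+7a_1^3&\text{if $q^2$ has order $3$,}\\
a_3-3a_1a_2&\text{if $q^2$ has order $2$,}\\
a_3-6a_1a_2+6a_1^3&\text{otherwise.}
\end{cases}
\]
\end{example}

\subsection{Classical cumulants}

The next result is an instance of the fundamental theorem of Hopf modules. We give a
direct proof, valid for all $q$.

\begin{proposition}\label{p:classical}
The classical cumulants of the dimension sequence of a connected $q$-Hopf monoid
$\thh$ satisfy $0\le\kappa_n\le a_n$.
\end{proposition}

\begin{proof}
Fix an element $*$ of $I$. In this proof, the first part of every decomposition
contains $*$. For $*\in S\subseteq I$, let $K[S]\subseteq\thh[S]$ be the common
kernel of the maps $\Delta_{A,B}$ with $B\neq\emptyset$. Its dimension $k_s$ depends
only on $s=\abs S$. Consider the product map
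\[
\varphi:\bigoplus_{I=S\sqcup T}K[S]\otimes\thh[T]\to\thh[I].
\]
For $w\in K[S]\otimes\thh[T]$, equation~\eqref{e:compat} shows that
$\Delta_{S',T'}\varphi(w)=0$ unless $S\subseteq S'$, and that
$\Delta_{S,T}\varphi(w)=w$. This triangularity makes $\varphi$ injective.

Given $z\neq0$ in $\thh[I]$, let $s$ be the least size of a set $S$ with
$\Delta_{S,T}(z)\ne0$. If $\abs S=s$, then $\Delta_{S,T}(z)\in K[S]\otimes\thh[T]$ by
coassociativity. The element $z-\sum_{\abs S=s}\varphi\Delta_{S,T}(z)$ is killed by all
$\Delta_{S',T'}$ with $\abs{S'}\le s$. By descending induction on $s$, the map
$\varphi$ is surjective.

Hence $a_n=\sum_{s=1}^n\binom{n-1}{s-1}k_sa_{n-s}$. Differentiating the first equality
in~\eqref{e:kb} gives the same recursion for $\kappa_s$, so $\kappa_s=k_s$.
\end{proof}

Together with the case $q=1$ of Proposition~\ref{p:nichols}, this proves the following.

\begin{theorem}\label{t:some}
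A sequence of integers $a_0=1,a_1,a_2,\dots$ is the dimension sequence of a connected
$q$-Hopf monoid for some $q$ if and only if all its classical cumulants are
nonnegative. In that case one may take $q=1$, over any field.
\end{theorem}

\subsection{Comparison with earlier conditions}

Since Theorem~\ref{t:some} is a characterization, its condition implies the
inequalities on the dimension sequence found in~\cite{AL13,AM14} for arbitrary
connected Hopf monoids. The inequality $a_3\geq3a_1a_2-2a_1^3$ of Aguiar and Lauve is
exactly $\kappa_3\ge0$. The sequences $1,0,1,0,1,\dots$ and $1,1,2,3,5,\dots$ have
nonnegative Boolean transform, and appear in~\cite{AM14} as sequences that are not
attained. They have $\kappa_4=-2$ and $\kappa_3=-1$, respectively.

\section{Growth}\label{s:growth}

We turn to the size of the ranks in~\eqref{e:cumulants}. A lower bound for the basic
one (Theorem~\ref{t:rank}) leads to a gap in the growth of $q$-Hopf monoids
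(Theorem~\ref{t:gap}).

\subsection{The $q$-exponential monoid}

Let $\wE_q$ be the Nichols monoid with $q$-cumulants $1,0,0,\dots$. Its dimension
$r_n=r_n(q)$ is the rank of $V_q(X)$ for the partition of $[n]$ into singletons. This
is Zagier's matrix. Put
\[
R(x)=\sum_{n\ge0}r_n\frac{x^n}{n!},\qquad U(x)=\frac1{R(x)},
\]
and let $\rho=\rho(q)\ge1$ be the radius of convergence of $R$. As $\wE_q$ is
generated in degree one, $r_{m+n}\le\binom{m+n}mr_mr_n$. By Fekete's lemma,
\begin{equation}\label{e:fekete}
\rho=\lim_{n\to\infty}(n!/r_n)^{1/n}\qquad\text{and}\qquad
r_n\ge n!/\rho^n\quad\text{for all $n$.}
\end{equation}
Zagier's matrix is singular exactly when $q^{k(k-1)}=1$ for some
$2\le k\le n$~\cite{Zag92}. So $\rho>1$ if $q$ is a root of unity, and $\rho=1$
otherwise.

By Proposition~\ref{p:classical}, the series $\log R$ converges for $\abs x<\rho$.
Consequently
\begin{equation}\label{e:nozero}
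\text{$U=e^{-\log R}$ is holomorphic and has no zeros in the disc $\abs x<\rho$.}
\end{equation}

\subsection{Resonant degrees}

Assume $q\neq0$. We say that $n\geq0$ is \emph{resonant} if $q^{n(n-1)}=1$. In the next
proof, the square of the antipode plays the role that the Casimir operator has for
quantum groups~\cite[Chapter~6]{Lus93}.

\begin{proposition}\label{p:resonant}
The coefficient of $x^n$ in $U(x)$ vanishes unless $n$ is resonant.
\end{proposition}

\begin{proof}
Call $\thh$ \emph{balanced} if $\apode^2=q^{n(n-1)}\id$ on $\thh[n]$ for all $n$. By
Lemma~\ref{l:gr}, this property passes to $\thh^*$ and $\gr\thh$. Since $\apode^2=\id$
on primitive elements, those of a balanced monoid lie in resonant degrees. It follows
from~\eqref{e:cprim} that the $q$-cumulants of a balanced monoid vanish in nonresonant
degrees.

Let $b_1,b_2,\dots$ be nonnegative integers that vanish in nonresonant degrees, and
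let $\dim\tp[n]=b_n$. On a product of generators of degrees $n_1,\dots,n_k$ with sum
$n$, the square of the antipode of $\Tc_q(\tp)$ is multiplication by
\[
q^{2\sum_{i<j}n_in_j}=q^{n(n-1)}\prod_iq^{-n_i(n_i-1)}=q^{n(n-1)}.
\]
So $\Tc_q(\tp)$ is balanced. Its $0$-cumulants are the $b_n$.

Now for arbitrary sequences, the $q$-cumulants and the $0$-cumulants are related by
$c_n=b_n+f_n(b_1,\dots,b_{n-1})$, for certain integer polynomials $f_n$. Let $n$ be
nonresonant, and set the variables of nonresonant index in $f_n$ equal to zero. We have
just shown that the resulting polynomial vanishes at all nonnegative integer points, so
it is zero. By induction on $n$, if the $c_n$ vanish in nonresonant degrees, then so do
the $b_n$. This applies to $\wE_q$, and~\eqref{e:kb} concludes the proof.
\end{proof}

\subsection{A lower bound for the rank}\label{ss:rank}

Let $q\ne\pm1$ be a root of unity, and $N>1$ the order of $q^2$. Let $M=M(q)$ be the
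largest prime power dividing $N$ if $N$ is odd, and the largest prime power dividing
$2N$ if $N$ is even. Then $M\geq3$. If $n$ is resonant, then $2N$ divides $n(n-1)$, and
therefore $n\equiv0$ or $1$ modulo $M$. By Proposition~\ref{p:resonant}, we may write
\begin{equation}\label{e:split}
U=U_0-U_1,\qquad U_0=1+\cdots,\qquad U_1=x+\cdots,
\end{equation}
where $U_i$ involves only exponents congruent to $i$ modulo $M$. Define
\[
\gamma_M=\frac{\Gamma(1+\frac1M)\,\Gamma(\frac12-\frac1M)}
{\Gamma(1-\frac1M)\,\Gamma(\frac12+\frac1M)}.
\]
Since $\Gamma'/\Gamma$ is increasing, $\gamma_M$ decreases with $M$. It tends to $1$,
and $\gamma_3=3.25\ldots$.

\begin{theorem}\label{t:rank}
Let $\Kb$ be any field and $q\ne\pm1$. Then $r_n(q)\ge n!/3.26^{\,n}$ for all $n$.
More precisely, if $q$ is a root of unity, then $\rho(q)\le\gamma_{M(q)}$.
\end{theorem}

\begin{proof}
By~\eqref{e:fekete} it suffices to prove the second claim. Let $\Omega$ be the Riemann
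sphere with the complex $M$-th roots of unity removed. If $\zeta^M=1$ and
$\abs x<\rho$, then
\[
U_0(x)-\zeta U_1(x)=U(\zeta x)\ne0
\]
by~\eqref{e:nozero}. Hence $f=U_1/U_0$ is a holomorphic map from the disc
$\abs x<\rho$ to $\Omega$, with $f(0)=0$ and $f'(0)=1$.

We now follow the classical proof of Landau's theorem. As $M\ge3$, there is a universal
covering $\Phi$ of $\Omega$ by the unit disc, with $\Phi(0)=0$. Lifting $f$ through
$\Phi$ and applying the Schwarz lemma gives $\rho\le\abs{\Phi'(0)}$.

It remains to recall why $\abs{\Phi'(0)}=\gamma_M$; see~\cite[Chapter~VI]{Neh52}. The
Schwarz triangle function with angles $\pi/M$, $0$, $\pi/M$ gives the conformal map
\[
w\mapsto C\,w\;
\frac{{}_2F_1(\frac12,\frac12+\frac1M;1+\frac1M;w^M)}
{{}_2F_1(\frac12,\frac12-\frac1M;1-\frac1M;w^M)}
\]
from the unit disc onto the ideal polygon with vertices at the $M$-th roots of unity.
Its inverse extends by reflection to $\Phi$. The map tends to $1$ as $w\to1$, and
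${}_2F_1(a,b;a+b;u)\sim-\frac{\Gamma(a+b)}{\Gamma(a)\Gamma(b)}\log(1-u)$ as $u\to1$.
Hence $C=1/\gamma_M$.
\end{proof}

\subsection{The gap}

For a sequence $a_0=1,a_1,\dots$ with some other nonzero term, let
\[
d=\gcd\{n\ge1\mid a_n\ne0\}.
\]
If it is the dimension sequence of $\thh$, then $q^{2d^2}=1$ says that the braiding
$x\otimes y\mapsto q^{\abs S\abs T}y\otimes x$ is a symmetry on $\thh$.

\begin{theorem}\label{t:gap}
Let $a_n$ be the dimension sequence of a nontrivial connected $q$-Hopf monoid. If
$q^{2d^2}\ne1$, then there is a $k\ge1$ such that
\[
a_{km}\ \ge\ \frac{(km)!}{(3.26\,k!)^m}\qquad\text{for all $m\geq0$.}
\]
If $a_1\neq0$, one may take $k=1$.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:real}, all terms in~\eqref{e:cumulants} are nonnegative. Hence $d$ is
also the greatest common divisor of the $k$ with $c_k\ne0$, and $d^2$ is that of their
squares. So $q^{2k^2}\neq1$ for one such $k$, and $k=1$ will do if $a_1\ne0$. There are
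$(km)!/(k!^m\,m!)$ partitions $X$ of $[km]$ into blocks of size $k$. For each of them,
$r_q(X)=r_m(q^{k^2})\ge m!/3.26^m$ by Theorem~\ref{t:rank}. Keep only these terms
in~\eqref{e:cumulants}.
\end{proof}

\begin{corollary}\label{c:gap}
Let $a_0=1,a_1,\dots$ be integers such that $\sum a_nx^n/n!$ is a nonconstant entire
function. They form the dimension sequence of a connected $q$-Hopf monoid if and only
if $q^{2d^2}=1$ and their classical cumulants are nonnegative.
\end{corollary}

\begin{proof}
Necessity follows from Theorem~\ref{t:gap} and Proposition~\ref{p:classical}.
Conversely, suppose $q^{d^2}=\pm1$. As in Section~\ref{ss:cumulants}, $r_q(X)=1$
whenever $d$ divides all block sizes of $X$. Both $c_n$ and $\kappa_n$ vanish unless
$d$ divides $n$, so $c_n=\kappa_n$ for all $n$. Apply Theorem~\ref{t:real}.
\end{proof}

\section{Roots of unity of prime power order}\label{s:parity}

In this section $\Kb$ has characteristic zero and the order $N>1$ of $q^2$ is a prime
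power. Thus $M=N$ for odd $N$ and $M=2N$ for even $N$, and $n$ is resonant \emph{if and
only if} $n\equiv0$ or $1$ modulo $M$. Since $\wE_q$ is defined over $\mathbb Q(q)$, we
may assume $\Kb=\Cb$. We prove a parity theorem for the homology of $\wE_q$ and draw
its consequences for the ranks $r_n$.

\subsection{Homology and intersection cohomology}

Let $\Tor_j[n]$ be the $j$-th homology of the bar complex of $\wE_q$ on $[n]$. The
$j$-th term of this complex is the sum of the spaces $\wE_q(F)$ over the compositions
$F$ of $[n]$ with $j$ blocks. Put
\[
t_{j,n}=\dim\Tor_j[n],\qquad T_j(x)=\sum_{n\ge0}t_{j,n}\frac{x^n}{n!}.
\]
Then $T_0=1$, $T_1=x$, and taking Euler characteristics gives $U=\sum_j(-1)^jT_j$.

For a vector space $W$, let $\mathfrak B_q(W)$ be the Nichols algebra of the braiding
$v\otimes w\mapsto q\,w\otimes v$. Its component of degree $n$ is the image of
$\sum_\sigma q^{\inv(\sigma)}\sigma$ on $W^{\otimes n}$, that is,
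$\wE_q[n]\otimes_{\mathrm S_n}W^{\otimes n}$. In the same way, its homology in degree
$n$ is $\Tor_j[n]\otimes_{\mathrm S_n}W^{\otimes n}$. In particular, $\Tor_j[n]$ is the
multilinear part of the homology of $\mathfrak B_q(\Cb^n)$.

Let $\Lc$ be the local system of rank one on the complement of the hyperplanes
$z_i=z_j$ in $\Cb^n$, with monodromy $q^2$ around each of them. Let $\IC$ be its
intersection complex, normalized to restrict to $\Lc$ in degree $0$. We use the
following theorem of Bezrukavnikov, Finkelberg and Schechtman~\cite{BFS98}. It is the
multilinear case of the description of Nichols algebras by Kapranov and
Schechtman~\cite[Section~3.3]{KS20}.

\begin{theorem}\label{t:bfs}
The stalk at the origin of the cohomology sheaf $\mathcal H^{n-j}(\IC)$ has dimension
$t_{j,n}$.
\end{theorem}

The complex $\IC$ is invariant under translations, so we regard it on
$\Cb^n/\Cb\cong\Cb^{n-1}$, the cone over $\Pb^{n-2}$.

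\begin{lemma}\label{l:cone}
Let $n\ge2$. If $n$ is not resonant, then $t_{j,n}=0$ for all $j$. If $n$ is resonant,
then $\Lc$ descends to the complement of the arrangement in $\Pb^{n-2}$, the number
$t_{j,n}$ is the dimension of the primitive part of $\IH^{n-j}(\Pb^{n-2},\Lc)$, and
\begin{equation}\label{e:sum}
\sum_{j\ge2}(-1)^j(j-1)\,t_{j,n}=n!\,[x^n]\bigl(U\log U+1-U\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The stalk of $\mathcal H^i(\IC)$ at the vertex is $\IH^i(\Cb^{n-1}\setminus0,\Lc)$ for
$i\le n-2$, and zero for larger $i$. The monodromy along an orbit of $\Cb^\times$ is
$q^{n(n-1)}$. If it is nontrivial, these groups vanish. If it is trivial, $\Lc$
descends. The Gysin sequence and the hard Lefschetz theorem~\cite{BBD82} then identify
the stalk with the primitive part of $\IH^i(\Pb^{n-2},\Lc)$.

A primitive class of degree $n-j$ generates a Lefschetz string of length $j-1$. So the
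left side of~\eqref{e:sum} is $(-1)^n$ times the Euler characteristic of
$\IH^*(\Pb^{n-2},\Lc)$. We compute the latter stratum by stratum. The strata correspond
to the partitions $X$ of $[n]$ with $k\ge2$ blocks. That of $X$ is the moduli space of
$k+1$ distinct points on $\Pb^1$, whose Euler characteristic is $(-1)^k(k-2)!$. Near
this stratum, $\IC$ is an external product over the blocks. By Theorem~\ref{t:bfs},
its stalk has Euler characteristic $(-1)^n\prod_{B\in X}u_{\abs B}$, where
$U=\sum u_mx^m/m!$. The left side of~\eqref{e:sum} is therefore $n!$ times the
coefficient of $x^n$ in
\[
\sum_{k\ge2}(-1)^k(k-2)!\,\frac{(U-1)^k}{k!}=\sum_{k\ge2}\frac{(1-U)^k}{k(k-1)}
=U\log U+1-U.\qedhere
\]
\end{proof}

\subsection{Parity}

\begin{theorem}\label{t:parity}
If $\Tor_j[n]\ne0$, then either $j$ is even and $n\equiv0$ modulo $M$, or $j$ is odd and
$n\equiv1$ modulo $M$.
\end{theorem}

\begin{proof}
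This is clear for $n\le1$. By Lemma~\ref{l:cone} we may assume that $n$ is resonant,
and so $n\geq3$. Let $I=[n]\cup\{\infty\}$. The complement of the arrangement in
$\Pb^{n-2}$ is the moduli space $\Mc_I$ of smooth rational curves marked by $I$, and its
inclusion extends to a birational morphism $\Mb_I\to\Pb^{n-2}$~\cite{Kap93}. By the
decomposition theorem~\cite{BBD82}, $\IH^i(\Pb^{n-2},\Lc)$ is a direct summand of
$\IH^i(\Mb_I,\Lc)$.

Let $C=I$ if $n\equiv0$, and $C=[n]$ if $n\equiv1$ modulo $M$. In both cases
$\abs C\equiv1$ modulo $M$, and $\Lc$ is the local system $\Lc_{I,C}$ of
Appendix~\ref{s:moduli}. By Lemma~\ref{l:cone} and Theorem~\ref{t:moduli},
$t_{j,n}\ne0$ forces $n-j\equiv\abs C-1$ modulo $2$. Since $\abs C-1$ is $n$ in the
first case and $n-1$ in the second, the result follows.
\end{proof}

Thus there is no cancellation in the Euler characteristic. In the notation
of~\eqref{e:split},
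\begin{equation}\label{e:positive}
U_0=1+T_2+T_4+\cdots,\qquad U_1=x+T_3+T_5+\cdots.
\end{equation}

\begin{corollary}
Let $W$ be finite-dimensional. The Nichols algebra $\mathfrak B_q(W)$ is defined by
relations whose degrees are multiples of $M$. The coefficient of $x^n$ in the
reciprocal of its Hilbert series, and likewise in $1/R(x)$, is nonnegative for
$n\equiv0$, nonpositive for $n\equiv1$, and zero for all other $n$ modulo $M$.
\end{corollary}

These algebras are of Cartan type, and the Cartan matrix is indefinite whenever
$\dim W\ge4$.

\subsection{The rank of Zagier's matrix}

Let $z=U_1/U_0$, and put
\[
s_0(z)=\sum_{k\ge1}\frac{z^{kM}}{kM(kM-1)},\qquad
s_1(z)=\sum_{k\ge1}\frac{z^{kM+1}}{kM(kM+1)}.
\]

\begin{lemma}\label{l:identities}
We have
\begin{align}
T_2+3T_4+5T_6+\cdots&=U_0\log U_0+1-U_0+U_0\,s_0(z),\label{e:even}\\
2T_3+4T_5+6T_7+\cdots&=U_1\log U_0-U_0\,s_1(z),\label{e:odd}
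\end{align}
both as power series and for real $0\le x<\rho$. On this interval, $0\le z<1$.
\end{lemma}

\begin{proof}
Since $U=U_0(1-z)$,
\[
U\log U+1-U=(U_0-U_1)\log U_0+1-U_0+U_0\sum_{k\ge2}\frac{z^k}{k(k-1)}.
\]
The series $z$ involves only exponents congruent to $1$ modulo $M$. Extract the terms
with exponents congruent to $0$ and to $1$, and apply~\eqref{e:sum} and
Theorem~\ref{t:parity}. This proves the formal identities.

By~\eqref{e:nozero}, the series $U\log U+1-U$ converges for $\abs x<\rho$, and hence
so do the left sides. For $0\le x<\rho$ we have $U>0$, so $0\le U_1<U_0$
by~\eqref{e:positive}. Both sides of each identity are therefore real analytic on this
interval, and they agree near $0$.
\end{proof}

The function $g(u)=2-2/u-\log u$ increases on $[1,2]$, with $g(1)=0$ and $g'(1)=1$.
Also, $s_0(1)$ decreases with $M$, and for $M=3$ it equals
\[
\frac{\log3}2-\frac{\pi}{6\sqrt3}=0.247\ldots\ <\ 0.249\ldots=g(1.45).
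\]
So there is a unique $\alpha_M\in(1,1.45)$ with $g(\alpha_M)=s_0(1)$.

\begin{theorem}\label{t:sharp}
Let $\Kb$ have characteristic zero, and let $q^2\neq1$ have prime power order.
\begin{enumerate}
\item For $M\le n<2M$,
\[
\frac{r_n}{n!}=1-\frac{M(n-M+1)+1}{M(M^2-1)}.
\]
\item We have $\rho(q)\le\alpha_M$. In particular, $r_n\geq n!/1.45^{\,n}$ for all $n$.
\item As $M\to\infty$, we have $M^2\bigl(\rho(q)-1\bigr)\to\pi^2/6$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) In a minimal resolution, the lowest degree of $\Tor_j$ increases strictly with $j$.
By Theorem~\ref{t:parity}, it is at least $M$ for $j=2$, at least $M+1$ for $j=3$, and
at least $2M$ for $j\ge4$. Modulo $x^{2M}$, equations~\eqref{e:even} and~\eqref{e:odd}
then give
\[
T_2\equiv\frac{x^M}{M(M-1)},\qquad T_3\equiv\frac{x^{M+1}}{M(M^2-1)},\qquad
R\equiv\frac1{1-x}-\frac{T_2-T_3}{(1-x)^2}.
\]
The formula follows by taking coefficients.

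(2) Let $0\le x<\rho$. The left side of~\eqref{e:even} is at least $U_0-1$, and
$s_0(z)\le s_0(1)$. Dividing by $U_0$, we find $g(U_0)\le s_0(1)$. So $U_0$ takes no
value in $(\alpha_M,2]$. As $U_0(0)=1$, continuity gives
\begin{equation}\label{e:bounded}
x\le U_1(x)<U_0(x)\le\alpha_M\qquad(0\le x<\rho).
\end{equation}
Hence $\rho\le\alpha_M$.

(3) Each of $s_0(1)$, $s_1(1)$ and $\alpha_M-1$ equals $\pi^2/6M^2+O(M^{-3})$. In view
of (2), we only need a lower bound for $\rho$.

Let $x$ increase to $\rho$. Then $R(x)\to\infty$ by~\eqref{e:fekete}, so $U(x)\to0$.
By~\eqref{e:positive} and~\eqref{e:bounded}, $U_0$ and $U_1$ increase to a common limit
$u\le\alpha_M$, and $z\to1$. The left side of~\eqref{e:odd} is at least $2(U_1-x)$, so
\begin{equation}\label{e:u}
2(u-\rho)\le u\bigl(\log u-s_1(1)\bigr)\le u\bigl(\alpha_M-1-s_1(1)\bigr)=O(M^{-3}).
\end{equation}

To bound $u$ from below, we show that $T_2$ dominates the left side of~\eqref{e:even}.
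Let a connected graded algebra be presented as $A/J$, with $A$ free and
$J\subseteq A_+^2$. Govorov's formula (see~\cite{BK99}) states that
\[
\Tor_{2k}\cong\frac{J^k\cap A_+J^{k-1}A_+}{A_+J^k+J^kA_+}\qquad(k\ge1).
\]
If $K\cong\Tor_2$ is a minimal space of relations, then $J=AKA$, so
$J^k/(A_+J^k+J^kA_+)$ is spanned by $K(AK)^{k-1}$. Applying this to the multilinear
components of $\mathfrak B_q(\Cb^n)$ gives, coefficient by coefficient,
\[
T_{2k}\le T_2^{\,k}/(1-x)^{k-1}.
\]
Now evaluate at $y=1-M^{-3/2}<\rho$. We have $T_2(y)\le\alpha_M-1=O(M^{-2})$, whence
\[
3T_4(y)+5T_6(y)+\cdots=O(M^{-5/2}).
\]
Since $U_0\ge1$ and $U_0\log U_0+1-U_0\ge0$, equation~\eqref{e:even} yields
\[
u-1\ \ge\ T_2(y)\ \ge\ s_0\bigl(z(y)\bigr)-O(M^{-5/2}).
\]
By~\eqref{e:bounded}, $z(y)\ge y/\alpha_M=1-O(M^{-3/2})$. So $z(y)^{kM}\to1$ for each
fixed $k$, and $M^2s_0\bigl(z(y)\bigr)\to\sum_kk^{-2}=\pi^2/6$ by dominated
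convergence. Together with~\eqref{e:u}, this proves (3).
\end{proof}

\begin{example}
For a primitive cube root of unity, $M=3$ and $r_3,r_4,r_5$ are $5$, $17$, $70$. For
$q=\sqrt{-1}$, we have $M=4$ and $r_4,\dots,r_7$ are $22$, $102$, $564$, $3612$.
\end{example}

\appendix

\section{Local systems on moduli spaces of rational curves}\label{s:moduli}

We keep the hypotheses of Section~\ref{s:parity} and prove the vanishing theorem used
there. The induction is modeled on the method of Arbarello and Cornalba~\cite{AC98},
who restrict classes of low degree to the boundary. The prime power hypothesis ensures
that the family of local systems below is closed under this restriction.

\subsection{The local systems}

For $\abs I\ge3$, let $\Mb_I$ be the moduli space of stable rational curves marked by
$I$, and $\Mc_I$ its interior. The space $\Mb_I$ is smooth, projective and simply
connected, of dimension $\abs I-3$, and $\Mc_I$ is affine. The boundary has normal
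crossings. Its components are the divisors
\[
D_S=D_T\cong\Mb_{S\cup\{*\}}\times\Mb_{T\cup\{*\}},\qquad
I=S\sqcup T,\quad\abs S,\abs T\ge2.
\]

Fix $C\subseteq I$ with $\abs C\equiv1$ modulo $M$. For $S\subseteq I$, put
\[
m(S)=q^{s(s-1)},\qquad\text{where }s=\abs{S\cap C}.
\]
This depends only on $s$ modulo $M$ and is unchanged by $s\mapsto1-s$. Hence
$m(S)=m(I\setminus S)$.

There is a unique local system $\Lc=\Lc_{I,C}$ of rank one on $\Mc_I$ with monodromy
$m(S)$ around each $D_S$. Uniqueness holds because $\Mb_I$ is simply connected. For
existence, pick $\infty\in I$ and view $\Mc_I$ as the projectivized complement of the
hyperplanes $z_i=z_j$, for $i,j\ne\infty$. Assign monodromy $q^2$ to those with
$i,j\in C$, and $1$ to the others. The product of these scalars is
$m(I\setminus\{\infty\})=1$, so the local system descends. Its monodromy around $D_S$,
for $\infty\notin S$, is the product over the hyperplanes with $i,j\in S$, which is
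$m(S)$.

Let $Y=Y_{I,C}$ be the complement in $\Mb_I$ of the divisors $D_S$ with $m(S)\ne1$.
Then $\Lc$ extends to a local system on $Y$. At each point outside $Y$, some local
monodromy is nontrivial. So the derived direct image of $\Lc$ on $\Mb_I$ is its
extension by zero, and
\begin{equation}\label{e:clean}
H^i_c(Y,\Lc)\cong\IH^i(\Mb_I,\Lc)\cong H^i(Y,\Lc).
\end{equation}

\subsection{Vanishing}

\begin{theorem}\label{t:moduli}
We have $\IH^i(\Mb_I,\Lc_{I,C})=0$ unless $i\equiv\abs C-1$ modulo $2$.
\end{theorem}

\begin{proof}
We use induction on $\abs I$. If $\abs I=3$, then $\abs C=1$ and $\Mb_I$ is a point.
Assume $\abs I\ge4$. We call a degree \emph{allowed} if it is congruent to $\abs C-1$
modulo $2$.

\emph{The boundary.} Suppose $D_S$ meets $Y$, so that $m(S)=1$. Then
$\abs{S\cap C}\equiv0$ or $1$ modulo $M$. Exchanging $S$ with its complement $T$ if
necessary, we may assume $\abs{S\cap C}\equiv0$ and $\abs{T\cap C}\equiv1$. Put
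\[
C'=(S\cap C)\cup\{*\},\qquad C''=T\cap C.
\]
Both sets have cardinality congruent to $1$ modulo $M$. The boundary divisors of $D_S$
are cut out transversally by the $D_{S'}$ with $S'\subsetneq S$ or $S'\subsetneq T$.
For these, $S'\cap C$ equals $S'\cap C'$ or $S'\cap C''$, respectively. Hence
\[
D_S\cap Y=Y_{S\cup\{*\},\,C'}\times Y_{T\cup\{*\},\,C''},
\]
and by uniqueness $\Lc$ restricts to the external product of the corresponding local
systems. We have $(\abs{C'}-1)+(\abs{C''}-1)=\abs C-1$. By induction and the K\"unneth
formula,
\begin{equation}\label{e:boundary}
H^*_c(D_S\cap Y,\Lc)\ \text{ is concentrated in allowed degrees.}
\end{equation}

\emph{The case $C\ne I$.} Take $p\in I\setminus C$, let $I'=I\setminus\{p\}$, and let
$\pi:\Mb_I\to\Mb_{I'}$ forget $p$. Write $Y'$ and $\Lc'$ for the objects attached to
$(I',C)$. The preimage of $D_S$ is $D_S\cup D_{S\cup\{p\}}$, and
$m(S\cup\{p\})=m(S)$. The remaining divisors are the $D_{\{i,p\}}$, for which $m=1$.
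Hence $Y=\pi^{-1}(Y')$ and $\Lc=\pi^*\Lc'$.

The map $\pi$ is the universal curve. Its fibres are trees of projective lines, so
$R^0\pi_*\Cb=\Cb$ and $R^1\pi_*\Cb=0$. Integration over the whole fibre, and over one
side of each node, defines a map
\[
R^2\pi_*\Cb\to\Cb\oplus\bigoplus\Cb_{D_S},
\]
where the sum is over the boundary divisors of $\Mb_{I'}$. It is an isomorphism on
stalks, since a function on the vertices of a tree is determined by its total sum and
its sum on one side of each edge. By the Leray spectral sequence, $H^i_c(Y,\Lc)$ has a
filtration by subquotients of
\[
H^i_c(Y',\Lc'),\qquad H^{i-2}_c(Y',\Lc'),\qquad H^{i-2}_c(D_S\cap Y',\Lc').
\]
These vanish unless $i$ is allowed, by induction and by~\eqref{e:boundary} for $(I',C)$.

\emph{The case $C=I$.} The dimension $e=\abs I-3$ of $Y$ is now an allowed degree. The
dual of $\Lc$ is its complex conjugate, so by Poincar\'e duality the
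groups~\eqref{e:clean} in degrees $i$ and $2e-i$ have the same dimension. It therefore
suffices to treat $i<e$.

Let $Z=Y\setminus\Mc_I$. Since $\Mc_I$ is smooth and affine, $H^i_c(\Mc_I,\Lc)=0$. So
the restriction map $H^i_c(Y,\Lc)\to H^i_c(Z,\Lc)$ is injective.

The local system $\Lc$ is an isotypic summand of the direct image of $\Cb$ under a
finite cyclic \'etale cover of $Y$. Thus its cohomology groups carry weight filtrations,
which the maps under consideration preserve strictly~\cite{Del74}. In degree $i$,
cohomology with compact support has weights at most $i$, and the cohomology of a smooth
variety has weights at least $i$. By~\eqref{e:clean}, $H^i_c(Y,\Lc)$ is pure of weight
$i$. On the other hand, consider the Mayer--Vietoris spectral sequence for the cover of
$Z$ by the closed sets $D_S\cap Y$. It shows that the kernel of
\[
H^i_c(Z,\Lc)\to\bigoplus_SH^i_c(D_S\cap Y,\Lc)
\]
is built from cohomology with compact support of degree less than $i$, and so has
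weights less than $i$. Hence $H^i_c(Y,\Lc)$ embeds in the direct sum.
By~\eqref{e:boundary}, it vanishes unless $i$ is allowed.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL13} M. Aguiar and A. Lauve, \emph{Lagrange's theorem for Hopf monoids in
species}, Canad. J. Math. \textbf{65} (2013), 241--265.

\bibitem{AL15} M. Aguiar and A. Lauve, \emph{The characteristic polynomial of the Adams
operators on graded connected Hopf algebras}, Algebra Number Theory \textbf{9} (2015),
547--583.

\bibitem{AM10} M. Aguiar and S. Mahajan, \emph{Monoidal functors, species and Hopf
algebras}, CRM Monograph Series 29, Amer. Math. Soc., 2010.

\bibitem{AM13} M. Aguiar and S. Mahajan, \emph{Hopf monoids in the category of species},
Contemp. Math. \textbf{585} (2013), 17--124.

\bibitem{AM14} M. Aguiar and S. Mahajan, \emph{On the Hadamard product of Hopf monoids},
Canad. J. Math. \textbf{66} (2014), 481--504; arXiv:1209.1363.

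\bibitem{AM20} M. Aguiar and S. Mahajan, \emph{Bimonoids for hyperplane arrangements},
Cambridge University Press, 2020.

\bibitem{AS02} N. Andruskiewitsch and H.-J. Schneider, \emph{Pointed Hopf algebras},
in: New directions in Hopf algebras, MSRI Publ. 43, 2002, 1--68.

\bibitem{AC98} E. Arbarello and M. Cornalba, \emph{Calculating cohomology groups of
moduli spaces of curves via algebraic geometry}, Publ. Math. IH\'ES \textbf{88} (1998),
97--127.

\bibitem{BBD82} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers},
Ast\'erisque \textbf{100} (1982).

\bibitem{BFS98} R. Bezrukavnikov, M. Finkelberg and V. Schechtman, \emph{Factorizable
sheaves and quantum groups}, Lecture Notes in Math. 1691, Springer, 1998.

\bibitem{BK99} M. C. R. Butler and A. D. King, \emph{Minimal resolutions of algebras},
J. Algebra \textbf{212} (1999), 323--362.

\bibitem{Del74} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES
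\textbf{44} (1974), 5--77.

\bibitem{Den00} G. Denham, \emph{Hanlon and Stanley's conjecture and the Milnor fibre of
a braid arrangement}, J. Algebraic Combin. \textbf{11} (2000), 227--240.

\bibitem{HS98} P. Hanlon and R. P. Stanley, \emph{A $q$-deformation of a trivial
symmetric group action}, Trans. Amer. Math. Soc. \textbf{350} (1998), 4445--4459.

\bibitem{Kap93} M. Kapranov, \emph{Veronese curves and Grothendieck--Knudsen moduli
space $\overline M_{0,n}$}, J. Algebraic Geom. \textbf{2} (1993), 239--262.

\bibitem{KS20} M. Kapranov and V. Schechtman, \emph{Shuffle algebras and perverse
sheaves}, Pure Appl. Math. Q. \textbf{16} (2020); arXiv:1904.09325.

\bibitem{LR06} J.-L. Loday and M. Ronco, \emph{On the structure of cofree Hopf
algebras}, J. Reine Angew. Math. \textbf{592} (2006), 123--155.

\bibitem{Lus93} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem{Mei19} E. Meir, \emph{Geometric perspective on Nichols algebras},
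arXiv:1907.11490.

\bibitem{Neh52} Z. Nehari, \emph{Conformal mapping}, McGraw-Hill, 1952.

\bibitem{Var93} A. Varchenko, \emph{Bilinear form of real configuration of hyperplanes},
Adv. Math. \textbf{97} (1993), 110--144.

\bibitem{Zag92} D. Zagier, \emph{Realizability of a model in infinite statistics},
Comm. Math. Phys. \textbf{147} (1992), 199--210.

\end{thebibliography}

\end{document}
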